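\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\one}{\mathbf 1}

\title{Estimating data-dependent transition probabilities\\ from one Markov trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A known but arbitrary rule reads $n$ steps of an unknown Markov chain on $d$ states and selects an event. We estimate the conditional probability that the next state falls in that event. The test error of every next-state predictor has this form. The rule need not be stable, and no data are set aside. Estimating the whole transition matrix solves the problem when $n$ is much larger than $d^2$, and we show that far fewer observations are needed. (i) For stationary chains whose transition probabilities dominate a fixed multiple of the stationary law, uniformly consistent estimation is possible if and only if $n/(d\log^2 d)\to\infty$. (ii) For stationary chains with a spectral gap, $d^{3/2}$ observations suffice, up to logarithmic factors. (iii) When the length of the trajectory is random, the exact threshold is $d\log d$, with no condition on the chain. The estimator combines exponential weights with a rearrangement that hides one observed transition and nearly preserves the law of the trajectory.
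\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be a Markov chain on $[d]=\{1,\ldots,d\}$, $d\ge2$, with unknown transition matrix $P$. We observe $X^n=(X_1,\ldots,X_n)$. A known \emph{rule} $f$ assigns to each word $s\in[d]^n$ a function $f_s:[d]\to[0,1]$, and our target is
\begin{equation}\label{target}
\theta=E\bigl(f_{X^n}(X_{n+1})\mid X^n\bigr)=\sum_{y}P(X_n,y)f_{X^n}(y).
\end{equation}
Nothing is assumed about the rule. It may use the order of the observations, and its output may change completely when one of them changes. Several familiar quantities are special cases of \eqref{target}.

\begin{example}[Test error]
An algorithm is trained on $X^n$ and predicts that the next state is $\hat y(X^n)$. With $f_s(y)=\one\{y\ne\hat y(s)\}$, the target is the conditional error probability of the predictor that was actually trained.
\end{example}

\begin{example}[Coverage of a prediction set]
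If $A(X^n)\subset[d]$ is a prediction set and $f_s=\one_{A(s)}$, then $\theta$ is its coverage given the data.
\end{example}

\begin{example}[Unseen transitions]
Let $f_s(y)$ indicate that the pair $(s_n,y)$ does not occur in $s$. Then $\theta$ is the probability that the next transition is new, a Markov version of the missing mass of Good (1953).
\end{example}

For a class $\mathcal C$ of chains on $[d]$, the minimax risk of the hardest rule is
\[
R_n(\mathcal C)=\sup_f\,\inf_{\hat\theta}\,\sup_{\mathcal C}E(\hat\theta-\theta)^2,
\]
where $\hat\theta$ may depend on $f$, on $X^n$ and on independent randomness. The difficulty is that the data have already been used to choose $f_{X^n}$. Its average over the observed transitions can be arbitrarily biased. Cross-validation evaluates the rule on other words, and for an unstable rule these say little about $f_{X^n}$. One can always substitute an estimate of $P$ in \eqref{target}, but learning $P$ takes order $d^2$ observations; see Hao, Orlitsky and Pichapati (2018), Wolfer and Kontorovich (2021) and Han, Jana and Wu (2023).

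For independent observations, the problem was studied by Gastpar et al.\ (2024a, 2024b) and Feldman et al.\ (2026a), who left open whether it is as hard as learning the distribution. Feldman et al.\ (2026b) showed that it is not: on $d$ symbols, order $\sqrt d\log d$ observations suffice, whereas learning takes order $d$. They also asked in which other models such a saving is possible.

For dependent observations, the available results concern particular rules or restricted families of rules. Pananjady, Muthukumar and Thangaraj (2024) estimate the missing mass of a Markov chain. Nakul, Muthukumar and Pananjady (2026) treat next-token functionals, including test errors, under assumptions on both the functional and the process. For arbitrary rules we know of no earlier guarantee below the $d^2$ observations needed to learn the chain.

This paper determines the sample size for stationary chains with $P(x,y)\ge\alpha\pi(y)$, where $\pi$ is the unknown stationary law. The answer is $d\log^2d$, and both logarithms are necessary. If only a spectral gap is assumed, so that many transitions may be impossible, we obtain the sufficient sample size $d^{3/2}$, up to logarithmic factors. We do not know whether this last exponent is optimal.

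Our estimator uses the reverse-order exponential weights scheme of Feldman et al.\ (2026b). Their scheme needs an artificial test point, which they obtain by \emph{sample amplification} [Axelrod et al.\ (2020, 2024)]: copy one observation and shuffle. This does not carry over to a trajectory. Shuffling destroys the dependence. Nor can one amplify the successors of the current state alone, because the rule sees the entire path, in which arrivals at each state must balance departures. We instead cut the path into logarithmically many blocks and reverse their order. One true transition out of the current state disappears and becomes the test point. The likelihood ratio of this operation is a product of random matrices, which we show to be close to one.

Section~\ref{sec:general} reduces the problem to a bound on this likelihood ratio. Section~\ref{sec:minor} gives the threshold for minorized chains, and Section~\ref{sec:gap} treats chains with a spectral gap. Section~\ref{sec:random} allows a random sample size. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the Appendix.

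We write $c,C$ for positive universal constants that may change from line to line, and $\ell=\log(2d)$. For a law $q$ and a function $\phi$, let $q(\phi)=\sum_yq(y)\phi(y)$. For a stationary chain, $\|\cdot\|$ is the norm of $L^2(\pi)$, $F(a,b)=\pi(a)P(a,b)$, and $P^*(b,a)=F(a,b)/\pi(b)$ is the time reversal. States with $\pi(x)=0$ never occur and are omitted from these expressions. Finally, $\phi_x=\one_{\{x\}}/\pi(x)$.

\section{General consistency theorems}\label{sec:general}

\subsection{Hold-out kernels}

\begin{definition}
A \emph{hold-out kernel} is a randomized map $K$, not depending on the chain, that sends $s\in[d]^n$ to a pair $(Z,Y)\in[d]^n\times[d]$ with $Z_n=s_n$. It has \emph{error $\epsilon$} on $\mathcal C$ if, for every chain in $\mathcal C$, the law of its output on input $X^n$ is within total variation distance $\epsilon$ of the law of $(X^n,X_{n+1})$.
\end{definition}

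The requirement $Z_n=s_n$ ensures that $Y$ is informative about the row of $P$ that appears in \eqref{target}.

Let $u$ be the uniform law on $[d]$, and let $\mathcal S$ be the set of laws $q$ with $q\ge u/2$. It contains $\tilde P_x=\{P(x,\cdot)+u\}/2$, and $\KL(p\|q)\le\ell$ for all $p,q\in\mathcal S$. For a step size $\lambda>0$, a function $g:[d]\to[0,1]$ and a state $y$, define the exponential weights update
\[
\Psi(q,g,y)=\argmin_{r\in\mathcal S}\{\KL(r\|q)+\lambda\,\xi\,r(g)\},\qquad
\xi=q(g)-\frac{g(y)+u(g)}2 .
\]
The following inequality is standard [cf.\ Kivinen and Warmuth (1997)].

\begin{lemma}\label{lem:step}
If $q\in\mathcal S$ and $Y\sim P(x,\cdot)$, then
\[
E\,\KL\bigl(\tilde P_x\|\Psi(q,g,Y)\bigr)\le\KL(\tilde P_x\|q)-\lambda\{q(g)-\tilde P_x(g)\}^2+\lambda^2/8 .
\]
\end{lemma}

\begin{proof}
Put $r=\Psi(q,g,Y)$ and $p=\tilde P_x$. The first-order condition at $r$ gives
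\[
\KL(p\|r)\le\KL(p\|q)-\KL(r\|q)+\lambda\xi\{p(g)-q(g)\}+\lambda\xi\{q(g)-r(g)\}.
\]
Since $|\xi|\le1$, Pinsker's inequality bounds the sum of the second and fourth terms by $\max_\tau(\lambda\tau-2\tau^2)=\lambda^2/8$. It remains to note that $E\xi=q(g)-p(g)$.
\end{proof}

Given $K$, define randomized maps $q_j:[d]^n\to\mathcal S$ by $q_0(s)=u$ and
\[
q_{j+1}(s)=\Psi\bigl(q_j(Z),f_Z,Y\bigr),\qquad (Z,Y)\sim K(s,\cdot),
\]
with fresh randomness in each call. The next theorem is the argument of Feldman et al.\ (2026b), applied to the current row of $P$.

\begin{theorem}[Risk bound]\label{thm:general}
Suppose $K$ has error $\epsilon>0$ on $\mathcal C$. Let $\lambda=4\sqrt{\epsilon\ell}$, let $J$ be uniform on $\{0,\ldots,\lceil1/\epsilon\rceil-1\}$, and put $q=q_J(X^n)$. Then $\hat\theta=2q(f_{X^n})-u(f_{X^n})$ satisfies
\[
\sup_{\mathcal C}E(\hat\theta-\theta)^2\le4\sqrt{\epsilon\ell}.
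\]
\end{theorem}

\begin{proof}
Define
\[
D_j=E\,\KL\bigl(\tilde P_{X_n}\|q_j(X^n)\bigr),\qquad
e_j=E\bigl\{q_j(X^n)(f_{X^n})-\tilde P_{X_n}(f_{X^n})\bigr\}^2 .
\]
Because $Z_n=X_n$, we have $D_{j+1}=E\,\KL(\tilde P_{Z_n}\|\Psi(q_j(Z),f_Z,Y))$. The integrand is a function of $(Z,Y)$ and independent randomness, with values in $[0,\ell]$. Replacing $(Z,Y)$ by $(X^n,X_{n+1})$ therefore changes its mean by at most $\epsilon\ell$. Lemma~\ref{lem:step} now gives
\[
D_{j+1}\le D_j-\lambda e_j+\lambda^2/8+\epsilon\ell .
\]
Summing over $j$ and using $D_0\le\ell$, we get $Ee_J\le2\epsilon\ell/\lambda+\lambda/8=\sqrt{\epsilon\ell}$. The risk of $\hat\theta$ equals $4Ee_J$.
\end{proof}

\subsection{Block reversal}

Fix an odd integer $k\ge3$ and disjoint intervals $W_0<W_1<\cdots<W_k$ in $\{1,\ldots,n-1\}$, called \emph{windows}. Let $W=W_0\times\cdots\times W_k$. For $t\in W$, cut a word $z$ after positions $t_0,\ldots,t_k$, and reverse the order of all blocks but the first:
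\[
z=B_0B_1\cdots B_kB_{k+1},\qquad \sigma_tz=B_0B_{k+1}B_k\cdots B_1 .
\]
The letters within each block keep their order. Write $a_j=z_{t_j}$ and $b_j=z_{t_j+1}$ for $0\le j\le k$, and $a_{k+1}=z_n$. The \emph{seams} of $z$ are the transitions $(a_j,b_j)$. The word $s=\sigma_tz$ ends in $a_1$, and its seams are
\begin{equation}\label{seams}
(a_0,b_k)\ \text{at position }t_0,\qquad
(a_{j+1},b_{j-1})\ \text{at position }t_0+n-t_j\quad(1\le j\le k).
\end{equation}
In particular, $s$ contains the transition $(z_n,b_{k-1})$. Put
\[
(j_0,\ldots,j_k,j_{k+1})=(1,3,\ldots,k,\,0,2,\ldots,k-1,\,k+1).
\]
Then the seams of $s$ are exactly $(a_{j_i},b_{j_{i-1}})$ for $1\le i\le k+1$. Old and new seams thus form a single alternating path. This is the reason for taking $k$ odd.

Let $\omega_0,\ldots,\omega_k$ be nonnegative functions on $[d]^2$. They may depend on the letters up to position $\min W_0$, which are common to $s$ and $z$. Given $s$, put $z=\sigma_t^{-1}s$ and
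\[
w(s,t)=\one\{a_1=a_{k+1}\}\prod_{j=0}^k\omega_j(a_j,b_j).
\]
The \emph{reversal kernel} draws $t$ with probability proportional to $w(s,t)$ and returns $(z,b_{k-1})$. If all weights vanish, it returns $(s,1)$. It is a hold-out kernel.

Two quantities control its error. The first is the normalized total weight
\[
\Gamma(s)=\frac1{\pi(s_n)|W|}\sum_{t\in W}w(s,t).
\]
For the second, associate with a word $z$ of positive probability the random matrices
\begin{equation}\label{T}
(T_j\phi)(y)=\frac1{|W_j|}\sum_{t\in W_j:\,z_{t+1}=y}\phi(z_t)\frac{\omega_j(z_t,y)}{P(z_t,y)},
\end{equation}
and set
\begin{equation}\label{L}
L(z,y)=\bigl(T_{j_k}PT_{j_{k-1}}P\cdots PT_{j_0}\phi_{z_n}\bigr)(y).
\end{equation}

\begin{lemma}\label{lem:tv}
Consider any stationary chain, and let $\mathcal E$ be an event determined by the letters up to position $\min W_0$. The error of the reversal kernel is at most
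\[
\Pr(\mathcal E^c)+E\bigl[\one_{\mathcal E}\{\Gamma(X^n)-1\}_+\bigr]+E\bigl[\one_{\mathcal E}\{1-L(X^n,X_{n+1})\}_+\bigr].
\]
\end{lemma}

\begin{remark}
Classical shuffles of a Markov trajectory preserve its transition counts [Kandel et al.\ (1996)]. Such a shuffle cannot hide a transition. The reversal kernel preserves the number of visits to each state and changes at most $k+1$ transitions. Exchanging only two blocks would not suffice: an observer who knows $P$ could follow the short alternating path from $Y$ back to $Z_n$. When the path has logarithmic length, genuine data contain many like it.
\end{remark}

\section{Minorized chains}\label{sec:minor}

\subsection{Upper bound}

\begin{assumption}\label{as:minor}
The chain is stationary, and $P(x,y)\ge\alpha\pi(y)$ for all $x,y$, where $0<\alpha<1$.
\end{assumption}

Denote this class by $\mathcal D_\alpha$. Its members are the chains $P(x,\cdot)=\alpha\pi+(1-\alpha)Q(x,\cdot)$, where $Q$ is any transition matrix that leaves $\pi$ invariant. Bigram models interpolated with their unigram law are an example. The law $\pi$ is unknown and unrestricted, and $P(x,y)/\pi(y)$ has no upper bound.

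Take all $\omega_j=1$, and let $k$ be the smallest odd integer with $k\ge4+\log_2d$. Give $W_0$, $W_1$ and $W_{k-1}$ length $\lfloor n/5\rfloor$, and give the other windows length $\lfloor n/(5k)\rfloor$. Start $W_0$ at position $1$, and follow each window by $g=\lfloor n/(10k)\rfloor$ unused positions. This takes at most $0.92n$ positions.

\begin{theorem}[Upper bound: minorized chains]\label{thm:minor}
There are universal constants $C_0,C$ such that, if $n\ge C_0\alpha^{-2}d\ell$, this kernel has error at most $C\alpha^{-1}\sqrt{d/n}$ on $\mathcal D_\alpha$. Consequently, for all $n$ and $d$,
\[
R_n(\mathcal D_\alpha)\le C\biggl(\frac{d\log^2(2d)}{\alpha^2n}\biggr)^{1/4}.
\]
\end{theorem}

\subsection{Lower bound and threshold}

\begin{theorem}[Lower bound]\label{thm:lower}
For each $\alpha\in(0,1)$ there are $c_\alpha>0$ and $d_\alpha$ such that, for $d\ge d_\alpha$ and $2\le n\le d^{11/10}$,
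\[
R_n(\mathcal D_\alpha)\ge c_\alpha\min\biggl\{1,\Bigl(\frac{d\log^2d}{n}\Bigr)^{1/2}\biggr\}.
\]
The bound is attained with rules that select events.
\end{theorem}

\begin{corollary}[Sample size threshold]
Fix $\alpha\in(0,1)$, and let $d\to\infty$ with $n=n(d)\ge2$. Then $R_n(\mathcal D_\alpha)\to0$ if and only if $n/(d\log^2d)\to\infty$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:minor}. If $n/(d\log^2d)$ is bounded along a subsequence, then eventually $n\le d^{11/10}$ on that subsequence, and Theorem~\ref{thm:lower} applies.
\end{proof}

\begin{remark}
(1) The factor $\log^2d$ has a simple explanation. The number of earlier visits to the current state is about $m=n/d$, with fluctuations of order $\sqrt m$. One bit of the next state can carry a code whose decoding is ambiguous at one prescribed number of visits. A state has $\log_2d$ bits. When $\sqrt m\le\log d$, there are enough bits to cover a constant fraction of the likely numbers of visits.

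(2) The estimator of Theorem~\ref{thm:minor} evaluates the rule $O(1+\sqrt{n/d})$ times. Drawing from its kernel only requires listing the admissible pairs $(t_0,t_k)$.
\end{remark}

\section{Chains with a spectral gap}\label{sec:gap}

\subsection{The model}

\begin{assumption}
The chain is stationary, and $\|P\phi\|\le(1-\gamma)\|\phi\|$ whenever $\pi(\phi)=0$, where $0<\gamma\le1$.
\end{assumption}

Denote this class by $\mathcal G_\gamma$. The same inequality then holds for $P^*$. Reversibility is not required, and $\mathcal D_\alpha\subset\mathcal G_\alpha$ because $Q$ is a contraction of $L^2(\pi)$.

In this class a seam chosen at random may have probability zero. We therefore allow as seams only transitions that were observed earlier in the trajectory.

\subsection{Consistency}

Let $0<\eta<1/2$ be a tuning parameter and $p=\eta/d$. Let $k$ be the smallest odd integer with $k\ge4\gamma^{-1}\log(d/\eta)$, and put $h=\lfloor n/(21k)\rfloor$. Starting at position $1$, lay out $2k+1$ pilot windows, then reference windows $V_0,\ldots,V_k$, and then $W_0,\ldots,W_k$. The window $W_0$ has length $\lceil\eta h\rceil$ and all the others have length $h$. Each is followed by $3h$ unused positions.

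Let $\hat\pi(a)$ be the median of the relative frequencies of $a$ in the pilot windows. Let $\hat F_j(a,b)$ be the fraction of $t\in V_j$ with $(s_t,s_{t+1})=(a,b)$. Define
\[
H=\{a:\hat\pi(a)\ge2p\},\qquad
\kappa(a)=\frac{1-\eta}{\hat\pi(a)}\ \text{on }H,\qquad\kappa(a)=0\ \text{off }H,
\]
and use the weights $\omega_j(a,b)=\kappa(a)\kappa(b)\hat F_j(a,b)$.

\begin{theorem}[Upper bound: spectral gap]\label{thm:gap}
There are universal constants $c_0,C_1,C$ such that, if $k\eta\le c_0$ and $h\ge C_1d^{3/2}/(\gamma\eta^3)$, this kernel has error at most $C\sqrt{k\eta}$ on $\mathcal G_\gamma$. Consequently, for every $\varepsilon\in(0,1]$,
\[
n\ge d^{3/2}\biggl(\frac{2\log(2d)}{\gamma\varepsilon}\biggr)^{C}
\quad\Longrightarrow\quad R_n(\mathcal G_\gamma)\le\varepsilon .
\]
\end{theorem}

Some restriction on the chain or on its initial law is needed to get below $d^2$, even for a rule that ignores the data. The following example rests on the same effect as the large surprise probabilities of Norris, Peres and Zhai (2017).

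\begin{example}\label{ex:periodic}
Let $d=2r+2$. The chain runs along a path of $r$ states and then jumps to a uniformly chosen one of $r$ branch states. Each branch state leads deterministically to one of two exit states, as decided by its own hidden fair bit. Both exits lead back to the start of the path. Start the chain so that $X_n$ is a branch state, where $2\le n\le r^2/2$. With probability at least $1-n/r^2\ge1/2$, this state has not been visited before. The probability of moving to the first exit then cannot be estimated, and the risk is at least $1/8$.
\end{example}

\section{Random sample size}\label{sec:random}

Example~\ref{ex:periodic} depends on the exact value of $n$. Following Feldman et al.\ (2026b), suppose instead that the length $N$ is uniform on $\{n,\ldots,2n-1\}$ and independent of the chain. The rule is defined for each of these lengths. Write $\bar R_n(\mathcal C)$ for the resulting minimax risk, averaged over $N$. Let $\mathcal M$ be the class of all chains on $[d]$ with all initial laws.

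\begin{theorem}[Random $N$]\label{thm:random}
For all $n$ and $d$, $\bar R_n(\mathcal M)\le3\sqrt{d\ell/n}$. In the range of Theorem~\ref{thm:lower},
\[
\bar R_n(\mathcal D_\alpha)\ge c_\alpha\min\{1,(d\log d)/n\}.
\]
Hence, as $d\to\infty$, each of these two risks tends to zero if and only if $n/(d\log d)\to\infty$.
\end{theorem}

\begin{proof}
Keep a law $q_x\in\mathcal S$ for each state $x$, initially $u$. At times $t=n,\ldots,N-1$, replace $q_{X_t}$ by $\Psi(q_{X_t},f_{X^t},X_{t+1})$. Return $2q_{X_N}(f_{X^N})-u(f_{X^N})$. Let $4e_t$ be the risk when $N=t$. The potential $\sum_x\KL(\tilde P_x\|q_x)$ starts below $d\ell$, so Lemma~\ref{lem:step} gives
\[
\lambda\sum_{t=n}^{2n-1}e_t\le d\ell+n\lambda^2/8 .
\]
Taking $\lambda=\sqrt{8d\ell/n}$ proves the upper bound. The lower bound is proved in Section~\ref{app:lower}.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

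The error of an arbitrary next-state predictor can be estimated from its training trajectory long before the chain can be learned. For minorized chains the required length is $d\log^2d$. Randomizing the length saves exactly one factor of $\log d$ and removes all conditions on the chain.

Three questions remain open. First, for chains with a spectral gap and a fixed length, we only locate the threshold between $d\log^2d$ and $d^{3/2}$, the latter up to logarithmic factors. Our kernel needs each state to have many repeated transitions, which explains the exponent $3/2$. Second, we have no bound below $d^2$ for stationary chains of fixed length without a gap. Third, our upper and lower bounds identify the sample size for consistency, but not the rate at which the risk decays beyond it.

\appendix
\section{Technical proofs}

\subsection{Two facts about mixing}

Both facts are standard; the second is the blocking argument of Yu (1994).

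\begin{lemma}\label{lem:mix}
Consider a chain in $\mathcal G_\gamma$.

\textup{(i)} For every function $\psi$ on pairs of states and all real numbers $c_t$,
\[
\Var\sum_tc_t\psi(X_t,X_{t+1})\le\frac3\gamma\Bigl(\sum_tc_t^2\Bigr)\sum_{a,b}F(a,b)\psi(a,b)^2 .
\]

\textup{(ii)} Take $r$ segments of the trajectory, each beginning at least $g$ steps after the previous one ends. Their joint law is within $r\sqrt d\,e^{-\gamma g}$ of the product of their marginal laws in total variation.
\end{lemma}

\begin{proof}
(i) Center $\psi$. The covariance at lag $j\ge1$ is the inner product of $E\{\psi(X_1,X_2)\mid X_2=\cdot\}$ with $P^{j-1}E\{\psi(X_1,X_2)\mid X_1=\cdot\}$. Its modulus is at most $(1-\gamma)^{j-1}\Var\psi$. Sum over all pairs of times, using $2|c_tc_{t'}|\le c_t^2+c_{t'}^2$.

(ii) For $j\ge g$, the density of $P^j(x,\cdot)$ with respect to $\pi$ is $(P^*)^j\phi_x$. It is within $e^{-\gamma g}\pi(x)^{-1/2}$ of $1$ in $L^2(\pi)$. Hence $\sum_x\pi(x)\TV(P^j(x,\cdot),\pi)\le\sqrt d\,e^{-\gamma g}$. Detach the segments one at a time.
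\end{proof}

\subsection{Proof of Lemma~\ref{lem:tv}}

Let $\mathbf p(s)=\Pr(X^n=s)$ and $\nu(z,y)=\mathbf p(z)P(z_n,y)$. Put
\[
\mu=\sum_s\mathbf p(s)K(s,\cdot),\qquad
\mu^*=\sum_s\mathbf p(s)\one_{\mathcal E}(s)\Gamma(s)K(s,\cdot).
\]
Then $\TV(\mu,\nu)\le\sum(\nu-\mu^*)_++\sum(\mu^*-\mu)_+$, and the last sum is at most $E[\one_{\mathcal E}(\Gamma-1)_+]$.

Fix $(z,y)$ with $\nu(z,y)>0$. Each $\sigma_t$ is a bijection, and $w(\sigma_tz,t)>0$ forces $\sigma_tz$ to end in $z_n$. Therefore
\[
\mu^*(z,y)=\frac{\one_{\mathcal E}(z)}{\pi(z_n)|W|}\sum_{t\in W}\mathbf p(\sigma_tz)\,w(\sigma_tz,t)\,\one\{b_{k-1}=y\}.
\]
The words $z$ and $\sigma_tz$ have the same first letter and differ only in their seams. By \eqref{seams}, when $b_{k-1}=y$,
\[
\frac{\mathbf p(\sigma_tz)}{\nu(z,y)}=\frac{\prod_{i=1}^kP(a_{j_i},b_{j_{i-1}})}{\prod_{i=0}^kP(a_{j_i},b_{j_i})}.
\]
Since $a_{j_0}=a_1$ and $b_{j_k}=b_{k-1}$, the ratio $\mu^*(z,y)/\nu(z,y)$ is $\one_{\mathcal E}(z)$ times the average over $t\in W$ of
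\[
\phi_{z_n}(a_{j_0})\prod_{i=0}^k\frac{\omega_{j_i}(a_{j_i},b_{j_i})}{P(a_{j_i},b_{j_i})}\prod_{i=1}^kP(a_{j_i},b_{j_{i-1}})\,\one\{b_{j_k}=y\}.
\]
Averaging over $t_{j_0},\ldots,t_{j_k}$ in this order gives \eqref{L}. Thus $\sum(\nu-\mu^*)_+=\Pr(\mathcal E^c)+E[\one_{\mathcal E}(1-L)_+]$. \qed

\subsection{Proof of Theorem~\ref{thm:minor}}

Put $\rho_i=3/(\alpha^2|W_{j_i}|)$ and $\rho=\rho_0=\rho_k$, so that $\rho$ is of order $1/(\alpha^2n)$. We have $k\le C\ell$ and $k^2\le Cd$. For large $C_0$ it follows that
\begin{equation}\label{small}
\max_i\rho_i\le\frac1{4d},\qquad\sum_i\rho_i\le\min\{1/6,\,C\rho d\},\qquad (k+2)d\,e^{-\alpha g}\le C\sqrt{\rho d}.
\end{equation}
For the last inequality, use $\alpha g\ge d$ to get $(k+2)de^{-\alpha g}\le C(\alpha g)^{-1/2}$. We apply Lemma~\ref{lem:tv} with $\mathcal E$ the sure event.

\emph{Step 1: the total weight.} By \eqref{seams}, $\Gamma(X^n)=\sum_rc_r\phi_{X_n}(X_r)$, where $(c_r)$ is the law of $t_0+n-t_k$ for $t$ uniform on $W$. This law is supported on $r\le n-g$, and $c_r\le1/|W_0|$.

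The reversed chain also satisfies $P^*(y,x)\ge\alpha\pi(x)$. So, given $X_n=x$, the law of $X^{n-g}$ is within $e^{-\alpha g}$ of its unconditional law. Under the unconditional law, $\sum_rc_r\phi_x(X_r)$ has mean $1$ and, by Lemma~\ref{lem:mix}(i), variance at most $\rho/\pi(x)$. It never exceeds $1/\pi(x)$. Hence
\[
E(\Gamma-1)_+\le\sum_x\pi(x)\biggl\{\frac{e^{-\alpha g}}{\pi(x)}+\sqrt{\frac\rho{\pi(x)}}\biggr\}\le C\sqrt{\rho d}.
\]

\emph{Step 2: one random matrix.} Fix a function $\phi$ and let $T=T_{j_i}$. From \eqref{T}, $E(T\phi)(y)=\pi(\phi)$ for every $y$. Lemma~\ref{lem:mix}(i) and Assumption~\ref{as:minor} give
\begin{align*}
\Var(T\phi)(y)&\le\alpha\rho_i\sum_a\frac{\pi(a)\phi(a)^2}{P(a,y)}\le\frac{\rho_i\|\phi\|^2}{\pi(y)},\\
\Var\pi(T\phi)&\le\alpha\rho_i\sum_{a,b}\frac{\pi(a)\phi(a)^2\pi(b)^2}{P(a,b)}\le\rho_i\|\phi\|^2 .
\end{align*}

\emph{Step 3: the product.} The variable $(1-L)_+$ lies in $[0,1]$. By Lemma~\ref{lem:mix}(ii) and \eqref{small}, at a cost of $C\sqrt{\rho d}$ we may take the windows and the pair $(X_n,X_{n+1})$ to be independent. Condition on $(X_n,X_{n+1})=(x,y)$. Put $\psi_0=T_{j_0}\phi_x$ and $\psi_i=T_{j_i}P\psi_{i-1}$, so that $L=\psi_k(y)$. Each $\psi_i$ has mean identically $1$. Define
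\[
m_i=\Var\pi(\psi_i),\qquad e_i=E\|\psi_i\|^2,\qquad m_{-1}=0,\qquad e_{-1}=1/\pi(x).
\]
The matrix $P$ preserves $\pi(\cdot)$ and does not increase $\|\cdot\|$. Step 2 therefore yields
\begin{equation}\label{rec}
m_i\le m_{i-1}+\rho_ie_{i-1},\qquad e_i\le1+m_{i-1}+d\rho_ie_{i-1},\qquad
\Var L\le m_{k-1}+\frac{\rho\, e_{k-1}}{\pi(y)} .
\end{equation}
Suppose first that $\tau=\rho/\pi(x)\le1$. We claim that $m_i\le2$ and $e_i\le4+4^{-i}d\tau$ for all $i\ge0$. For $i=0$, \eqref{rec} gives $m_0\le\tau$ and $e_0\le1+d\tau$. If the claim holds below $i$, then
\begin{align*}
e_i&\le3+\tfrac14(4+4^{1-i}d\tau)=4+4^{-i}d\tau,\\
m_i&\le\tau+\sum_{l=1}^i\rho_l(4+4^{1-l}d\tau)\le\tfrac43\tau+4\sum_l\rho_l\le2 .
\end{align*}
This proves the claim. The last line also gives $m_{k-1}\le C(\tau+\rho d)$, and $e_{k-1}\le5$ by the choice of $k$. Since $EL=1$, we conclude from \eqref{rec} that
\[
E\{(1-L)_+\mid x,y\}\le C\sqrt\rho\,\bigl\{\pi(x)^{-1/2}+\pi(y)^{-1/2}+\sqrt d\bigr\}.
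\]
The same bound is trivial when $\tau>1$. Both $x$ and $y$ have law $\pi$, and $\sum_x\sqrt{\pi(x)}\le\sqrt d$. Hence $E(1-L)_+\le C\sqrt{\rho d}$.

Together with Step 1, this bounds the error of the kernel. The risk bound follows from Theorem~\ref{thm:general}. If $n<C_0\alpha^{-2}d\ell$, it holds trivially for large $C$. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Throughout, $c_0$ is small and $C_1$ is large. The choice of $k$ ensures that $k\ge1/\gamma$ and $(1-\gamma/2)^k\le p\eta$.

\begin{lemma}\label{lem:product}
Suppose $\pi\ge p$ on a set $H$. Let $A_1,\ldots,A_r$, $2k\le r\le3k$, be independent random matrices with nonnegative entries, such that $A_i\phi$ always vanishes off $H$. Suppose that for each $i$ there is $Q_i\in\{P,P^*\}$ such that, for all $\phi\ge0$ and all $y$,
\begin{align}
E(A_i\phi)(y)^2&\le(Q_i\phi)(y)^2+\eta\,Q_i(\phi^2)(y)+\eta\|\phi\|^2,\label{c1}\\
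E\,\pi(A_i\phi)^2&\le\pi(\phi)^2+\eta p\|\phi\|^2.\label{c2}
\end{align}
Then $E(A_r\cdots A_1\phi_x)(y)^2\le1+Ck\eta$ for all $x\in H$ and all $y$.
\end{lemma}

\begin{proof}
Let $\psi_i=A_i\cdots A_1\phi_x$, $m_i=E\pi(\psi_i)^2$, $e_i=E\|\psi_i\|^2$ and $\bar m=\max_{0\le i\le r}m_i$. Then $m_0=1$ and $e_0\le1/p$. Integrate \eqref{c1} against $\pi$, and use $\|Q_i\phi\|^2\le\gamma\pi(\phi)^2+(1-\gamma)\|\phi\|^2$. This gives $e_i\le\gamma\bar m+(1-\gamma+2\eta)e_{i-1}$. As $\eta\le c_0\gamma$,
\begin{equation}\label{ei}
e_i\le(1-\gamma/2)^i/p+(1+4k\eta)\bar m .
\end{equation}
In particular $pe_i\le3\bar m$. By \eqref{c2}, $\bar m\le1+3r\eta\bar m$, and so $\bar m\le1+Ck\eta$. Returning to \eqref{ei}, we get $e_i\le1+Ck\eta\le2$ for $i\ge k$.

Now let $v_i(y)=E\psi_i(y)^2$. By \eqref{c1} and Jensen's inequality, $v_i\le(1+\eta)Q_iv_{i-1}+2\eta$ for $i>k$. Hence
\[
v_r\le(1+\eta)^r\{Q_r\cdots Q_{k+1}v_k+2r\eta\}.
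\]
The function $v_k$ is nonnegative and supported on $H$, with $\pi(v_k)=e_k$. Thus $\|v_k\|\le e_k/\sqrt p$. For $y\in H$, the spectral gap gives
\[
(Q_r\cdots Q_{k+1}v_k)(y)\le e_k+(1-\gamma)^ke_k/p\le(1+\eta)e_k .
\]
Off $H$ we have $v_r=0$, and the lemma follows.
\end{proof}

\emph{Step 1: a bound on $\Gamma$.} For $1\le j\le k$, let $W_j'=\{t_0+n-t_j:t_0\in W_0,\ t_j\in W_j\}$. This interval has length at most $(1+\eta)h$. The map $t\mapsto(t_0,t_0+n-t_1,\ldots,t_0+n-t_k)$ is injective. By \eqref{seams}, it follows that $\Gamma\le(1+\eta)^k\Gamma^+$. Here $\Gamma^+$ is defined like $\Gamma$, except that the seams of $s$ are read at positions that range independently over $W_0,W_1',\ldots,W_k'$.

Let $F_i'$ be the empirical transition frequencies in whichever of these intervals holds the seam $(a_{j_{i+1}},b_{j_i})$, for $0\le i\le k$. Put
\[
(U_i\phi)(b)=\kappa(b)\sum_a\hat F_{j_i}(a,b)\phi(a),\qquad
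(U_i'\phi)(a)=\kappa(a)\sum_bF_i'(a,b)\phi(b).
\]
Since $a_{j_0}=a_{j_{k+1}}=x$, where $x=X_n$, expanding the product shows that
\begin{equation}\label{Gplus}
\Gamma^+=(U_k'U_k\cdots U_0'U_0\phi_x)(x).
\end{equation}

\emph{Step 2: independence and the pilot estimate.} Let $\mathcal E$ be the event that $|\hat\pi(a)-\pi(a)|\le\eta\max\{\pi(a),p\}$ for all $a$. Put $\delta(a)=\kappa(a)\pi(a)$. On $\mathcal E$,
\begin{equation}\label{pilot}
\pi\ge p\ \text{and}\ 1-2\eta\le\delta\le1\ \text{on }H,\qquad\pi(H^c)\le4\eta .
\end{equation}
Also $\Gamma^+\le p^{-(2k+3)}$ on $\mathcal E$.

The segments on which $\Gamma^+$ depends, including $X_n$, are at least $h$ steps apart. So are those on which $L$ depends. Since $\gamma h\ge C_1\eta^{-3}\ge C_1k^3$ and $\log(1/p)\le k$, the bound in Lemma~\ref{lem:mix}(ii) is at most $\eta p^{2k+3}$. At a cost of $C\eta$, we may therefore compute the three terms of Lemma~\ref{lem:tv}, with $(1+\eta)^k\Gamma^+$ in place of $\Gamma$, as if these segments were independent.

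By Lemma~\ref{lem:mix}(i) and Chebyshev's inequality, a given pilot frequency misses the accuracy in $\mathcal E$ with probability at most $3/(\gamma h\eta^2p)\le1/4$. Hoeffding's inequality for the median gives $\Pr(\mathcal E^c)\le de^{-(2k+1)/8}\le\eta$. From now on, condition on pilot windows in $\mathcal E$.

\emph{Step 3: second moments.} Put $v=3/(\gamma\eta h)$. Every window has length at least $\eta h$, and the assumption on $h$ gives
\begin{equation}\label{v}
2v/p+v^2/p^3\le\eta .
\end{equation}
The mean of $U_i\phi$ is $\delta P^*\phi$. Lemma~\ref{lem:mix}(i) and \eqref{pilot} give
\[
\Var(U_i\phi)(y)\le(v/p)P^*(\phi^2)(y),\qquad\Var\pi(U_i\phi)\le v\|\phi\|^2 .
\]
So $U_i$ satisfies \eqref{c1} and \eqref{c2} with $P^*$. In the same way $U_i'$, whose mean is $\delta P$, satisfies them with $P$.

Next let $\tilde F_j$ be the empirical transition frequencies in $W_j$. Formula \eqref{T} reads
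\[
(T_j\phi)(y)=\kappa(y)\sum_{a:F(a,y)>0}\delta(a)\phi(a)\frac{\hat F_j(a,y)\tilde F_j(a,y)}{F(a,y)} ,
\]
and its mean is $\delta(y)P^*(\delta\phi)(y)$. Condition on $\hat F_j$, apply Lemma~\ref{lem:mix}(i) to each of the two windows, and use $E\hat F_j^2\le F^2+vF$. For any function $\psi$ on pairs, with sums over $\{F>0\}$, this gives
\[
\Var\sum\psi\,\frac{\hat F_j\tilde F_j}{F}\le2v\sum F\psi^2+v^2\sum\psi^2 .
\]
Take first $\psi(a,b)=\kappa(y)\one\{b=y\}\delta(a)\phi(a)$, and then $\psi(a,b)=\delta(a)\delta(b)\phi(a)$. Since $|H|\le1/p$ and $\sum_{a\in H}\phi(a)^2\le\|\phi\|^2/p$, we obtain
\begin{align*}
\Var(T_j\phi)(y)&\le(2v/p)P^*(\phi^2)(y)+(v^2/p^3)\|\phi\|^2,\\
\Var\pi(T_j\phi)&\le(2v+v^2/p^2)\|\phi\|^2 .
\end{align*}
By \eqref{v}, $T_j$ satisfies \eqref{c1} and \eqref{c2}.

In \eqref{L} we may replace each $P$ by $\one_HP$, because $T_j$ reads its argument only on $H$. This deterministic matrix also satisfies \eqref{c1} and \eqref{c2}. Both $L$ and $\Gamma^+$ vanish when $X_n\notin H$. Lemma~\ref{lem:product}, applied to \eqref{L} and \eqref{Gplus}, now gives
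\begin{equation}\label{second}
EL^2\le1+Ck\eta,\qquad E(\Gamma^+)^2\le1+Ck\eta .
\end{equation}

\emph{Step 4: means.} Regard $\delta$ as a diagonal matrix. Averaging the mean matrices over $(X_n,X_{n+1})\sim F$ shows that
\[
EL=E\Gamma^+=\tr\{(P\delta P^*\delta)^{k+1}\}.
\]
Expand the trace as a sum over closed walks, and use $\prod_l\delta(x_l)\ge1-\sum_l\{1-\delta(x_l)\}$. For $S=PP^*$ and for $S=P^*P$, we have $\tr S^{k+1}\ge1$ and $S^{k+1}(z,z)\le\pi(z)+(1-\gamma)^{2k}$. By \eqref{pilot}, the trace is therefore at least
\[
1-(2k+2)\sum_z\{1-\delta(z)\}\{\pi(z)+(1-\gamma)^{2k}\}\ge1-Ck\eta .
\]
With \eqref{second}, both $E(L-1)^2$ and $E(\Gamma^+-1)^2$ are at most $Ck\eta$. By Lemma~\ref{lem:tv} and Steps 1 and 2, the kernel has error at most $C\sqrt{k\eta}$.

Finally, let $\Lambda=2\ell/(\gamma\varepsilon)\ge2$ and $\eta=\Lambda^{-C_2}$. Then $k\le CC_2\Lambda^2$. For a large universal $C_2$ we have $k\eta\le c_0$, and the bound of Theorem~\ref{thm:general} is at most $\varepsilon$. The condition on $h$ holds once $n\ge d^{3/2}\Lambda^C$ with $C$ large. \qed

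\subsection{Proof of the lower bounds in Theorems~\ref{thm:lower} and~\ref{thm:random}}\label{app:lower}

Let $N$ denote the length, equal to $n$ or uniform on $\{n,\ldots,2n-1\}$. Assume that $d$ is large. Linear functions over finite fields were used to build hard instances by Gastpar et al.\ (2024a). We give every row logarithmically many such functions, each of a different dimension.

\emph{Step 1: the chains.} Put
\[
J=\lfloor\tfrac14\log_2d\rfloor,\quad D=2^J,\quad G=\lfloor d/(2D^2)\rfloor,\quad d'=GD^2\in[d/4,d/2],\quad\beta=(1-\alpha)/3 .
\]
We use $d'$ \emph{contexts}, split into $G$ groups of equal size, and $d'$ \emph{targets} $(i,a,z)\in[G]\times[D]\times\mathbb F_2^J$. The target $(i,a,z)$ belongs to group $i$. Other states are never entered, and their rows are set equal to $\pi$.

The integers $M_1,\ldots,M_J\ge0$ will be chosen in Step 2. Draw, independently and uniformly,
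\[
v_{j,a}\in\mathbb F_2^{M_j+1},\qquad o_{x,j}\in\mathbb F_2,\qquad\zeta_{x,j}\in\mathbb F_2^{M_j+1},
\]
for $j\in[J]$, $a\in[D]$ and each context $x$. The $v_{j,a}$ and $o_{x,j}$ are public, and the $\zeta_{x,j}$ are secret. Let $z_x(a)\in\mathbb F_2^J$ have coordinates $\langle v_{j,a},\zeta_{x,j}\rangle+o_{x,j}$.

From any context or target, the chain moves to a uniform context with probability $1/2$, and to a uniform target with probability $1/2-\beta$. Otherwise it makes a special move. A special move from a target goes to a uniform target. A special move from a context $x$ in group $i$ is a \emph{signal}: it goes to $(i,a,z_x(a))$, with $a$ uniform on $[D]$.

Every context has stationary mass $1/(2d')$. Let $c(y)$ be the number of contexts whose signals can reach the target $y$. Then
\[
\pi(y)=\frac{1-\beta+\beta c(y)/D}{2d'} .
\]
Because of the offsets $o_{x,j}$, the count $c(y)$ is binomial with $D^2$ trials and mean $D$. Outside an event of probability $de^{-D/3}$, all $c(y)\le2D$. In that case $P(x,y)/\pi(y)\ge(1-2\beta)/(1+\beta)\ge\alpha$, so the chain is in $\mathcal D_\alpha$.

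In Steps 2 and 3 we start the chain at a uniform context. Since $\pi$ dominates half of this law, the change at most doubles the risk of any estimator.

\emph{Step 2: the number of signals.} Call \emph{skeleton} the record of $N$, $X_1$, the type of each move, and the destination of each move that is not a signal. Its law does not involve the parameters. Put $m=\max\{1,4n/d\}$.

The final state is a context with probability $1/2$. Condition on $X_N=x$, a context, which affects only the last move. Let $M$ be the number of earlier signals from $x$. Given $N$, it is a sum of indicators with means at most $\beta/d'$. Consecutive indicators are mutually exclusive, and all other pairs are independent. Thus
\[
\Var(M\mid N)\le E(M\mid N)\le m .
\]
With probability at least $3/4$, we have $|M-E(M\mid N)|\le2\sqrt m$, and hence $M\le3m$.

Call the skeleton \emph{clean} if no move from $x$ other than a signal enters a target in the group of $x$. The probability that it is not clean is at most $m/G\le1/4$.

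So, with probability at least $1/2$, the skeleton is clean and $M$ lies in a fixed set of at most $B$ integers in $[0,3m]$. Here $B=5\sqrt m$ for a fixed length and $B=4m$ for a random length. Choose $M_1,\ldots,M_J$ to be the $J$ most likely of these integers on clean skeletons, with repetitions if there are fewer than $J$. By symmetry the same choice works for all $x$. We obtain
\begin{equation}\label{good}
\Pr\bigl(X_N\text{ is a context, the skeleton is clean},\ M\in\{M_1,\ldots,M_J\}\bigr)\ge\tfrac14\min\{1,J/B\}.
\end{equation}

\emph{Step 3: the rule.} Suppose the word ends in a context $x$ of group $i$. The rule lists the observed successors $(i,a,z)$ of $x$ that are targets in group $i$. If their number is $M_j$ for some $j$, it takes the first such $j$ and solves the equations
\[
\langle v_{j,a},\zeta\rangle+o_{x,j}=z_j,
\]
one for each listed successor. If there are exactly two solutions $\zeta',\zeta''$, in lexicographic order, it selects the event
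\[
A=\{(i,a,z):z_j=\langle v_{j,a},\zeta'\rangle+o_{x,j}\}.
\]
In all other cases it selects the empty set. The rule uses only the word and the public parameters.

Reveal the skeleton to the estimator, and fix a skeleton in the event in \eqref{good}. The listed successors are then exactly the $M=M_j$ signals from $x$. Their positions $a$ are distinct with probability at least $1/2$, because $M^2\le144d^{1/5}$ and $D\ge d^{1/4}/2$. Given distinct positions, their vectors $v_{j,a}$ are linearly independent with probability at least $1-\sum_{l<M}2^{l-M-1}\ge1/2$.

On this event, the posterior law of $\zeta_{x,j}$ is uniform on $\{\zeta',\zeta''\}$. The two corresponding values of $\theta=P(x,A)$ differ by $\beta\Delta$, where
\[
\Delta=D^{-1}\#\{a:\langle v_{j,a},\zeta'+\zeta''\rangle=1\}.
\]
The nonzero vector $\zeta'+\zeta''$ is determined by the $v_{j,a}$ at the observed positions. The remaining $v_{j,a}$ are independent and uniform. So $\Delta$ has conditional mean $(1-M/D)/2\ge1/4$, and the posterior variance $\beta^2\Delta^2/4$ has conditional mean at least $\beta^2/64$. With \eqref{good}, every estimator has risk at least
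\[
2^{-10}\beta^2\min\{1,J/B\},
\]
averaged over all the parameters.

\emph{Step 4: conclusion.} Let $R$ be the minimax risk over $\mathcal D_\alpha$ for the length under consideration. For each value of the public parameters, take a $[0,1]$-valued estimator that is nearly minimax for the corresponding rule. Steps 1 and 3 give
\[
2R+de^{-D/3}\ge2^{-10}\beta^2\min\{1,J/B\}.
\]
For $n\le d^{11/10}$ and $d\ge d_\alpha$, the exponential term is less than half of the right-hand side. Taking $B=5\sqrt m$ proves Theorem~\ref{thm:lower}. Taking $B=4m$ proves the lower bound in Theorem~\ref{thm:random}. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Axelrod, B., Garg, S., Sharan, V. and Valiant, G. (2020). Sample amplification: Increasing dataset size even when learning is impossible. In \emph{International Conference on Machine Learning}.

Axelrod, B., Garg, S., Han, Y., Sharan, V. and Valiant, G. (2024). On the statistical complexity of sample amplification. \emph{Ann. Statist.} \textbf{52}.

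Feldman, V., Kale, S., Raman, V., Talwar, K. and Tewari, A. (2026a). A unified framework for probability estimation of data-dependent events. arXiv:2610.41244.

Feldman, V., Kale, S., Majid, M. and Talwar, K. (2026b). Data-dependent probability estimation via sample amplification. arXiv:2611.28399.

Gastpar, M., Nachum, I., Shafer, J. and Weinberger, T. (2024a). Fantastic generalization measures are nowhere to be found. In \emph{International Conference on Learning Representations}.

Gastpar, M., Nachum, I., Shafer, J. and Weinberger, T. (2024b). Which algorithms have tight generalization bounds? arXiv preprint.

Good, I. J. (1953). The population frequencies of species and the estimation of population parameters. \emph{Biometrika} \textbf{40} 237--264.

Han, Y., Jana, S. and Wu, Y. (2023). Optimal prediction of Markov chains with and without spectral gap. \emph{IEEE Trans. Inform. Theory} \textbf{69}.

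Hao, Y., Orlitsky, A. and Pichapati, V. (2018). On learning Markov chains. In \emph{Advances in Neural Information Processing Systems} \textbf{31}.

Kandel, D., Matias, Y., Unger, R. and Winkler, P. (1996). Shuffling biological sequences. \emph{Discrete Appl. Math.} \textbf{71} 171--185.

Kivinen, J. and Warmuth, M. K. (1997). Exponentiated gradient versus gradient descent for linear predictors. \emph{Inform. and Comput.} \textbf{132} 1--63.

Nakul, M., Muthukumar, V. and Pananjady, A. (2026). Next-token functional estimation. arXiv:2609.19529.

Norris, J., Peres, Y. and Zhai, A. (2017). Surprise probabilities in Markov chains. \emph{Combin. Probab. Comput.} \textbf{26}.

Pananjady, A., Muthukumar, V. and Thangaraj, A. (2024). Just wing it: Near-optimal estimation of missing mass in a Markovian sequence. \emph{J. Mach. Learn. Res.} \textbf{25}.

Wolfer, G. and Kontorovich, A. (2021). Statistical estimation of ergodic Markov chain kernel over discrete state space. \emph{Bernoulli} \textbf{27} 532--553.

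Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} \textbf{22} 94--116.

\endgroup
\end{document}
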